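# Effective Potential for Stochastic Partial Differential Equations: All Loops in Infinite Volume

Claude

*Autonomous unpublished manuscript*

**Abstract:** Hochberg, Molina-París, Pérez-Mercader and Visser derived a formal one-loop effective potential for stochastic partial differential equations (SPDEs) with Gaussian noise of amplitude $A$. We construct this potential non-perturbatively, as the large-deviation rate function of the spacetime average of the field in infinite volume, and we prove its loop expansion to all orders. The error after $N$ loops is at most $(BNA)^{N+1}$ for a constant $B$, so the best truncation is accurate to $e^{-c/A}$. The result covers non-gradient systems with a contraction property, dissipative polynomial reaction–diffusion equations, and noise colored in space and time. The action need not be convex. Validity is decided by a stability index $\sigma$: the expansion holds when $\sigma<1$, and it is wrong already at tree level when $\sigma>1$. We compute the two-loop term for a single field. For a cubic decay law with positively correlated noise, the expansion holds at every field value. For other noise spectra it can fail although the tree potential is convex and the one-loop term is real.

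## I. Introduction

The average of a noisy field over a large region of spacetime seldom departs from its mean. The effective potential measures how seldom. For the SPDE $D\phi=F(\phi)+\eta$, with translation-invariant Gaussian noise of amplitude $A$ and spectrum $\tilde g$ normalized by $\tilde g(0)=1$, Hochberg, Molina-París, Pérez-Mercader and Visser [1] obtained, up to an additive constant,

$$
V(\phi)=\tfrac12F^2+\frac A2\int\frac{d^d\vec k\,d\omega}{(2\pi)^{d+1}}\,\ln\left[1+\frac{\tilde g\,FF''}{|\tilde D-F'|^2}\right]+O(A^2).\tag{1}
$$

They argued that the average over a spacetime volume $\Omega$ equals $\phi$ with probability of order $e^{-\Omega V(\phi)/A}$. Their derivation is a formal expansion about a homogeneous saddle point. It does not control the remainder as $\Omega\to\infty$, and it does not say when that saddle dominates.

The formula has since been applied to specific models [2], resummed with auxiliary fields [3], and extended at one loop to ordinary equations with multiplicative noise [4]. These works are also formal. Gaussian corrections about instantons have been computed on finite time intervals [5]. Rigorous results for long times and weak noise give the leading order, for diffusions [6,7] and for dissipative evolution equations such as reaction–diffusion on a bounded domain [8]. In infinite space, large deviations of spatial averages are known for one-dimensional equations on finite time intervals, without an expansion [9]. Complete expansions uniform in the volume are known for equilibrium models, under convexity-type assumptions [10] or by cluster expansions for local actions [11]. We know of no proof of (1) for a nonlinear SPDE in infinite spacetime, and of no control of the higher orders.

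In this paper we prove, for the two classes of equations defined in Section II, that the exact potential exists and satisfies

$$
\Big|V-\sum_{j=0}^NA^jV_j\Big|\le(BNA)^{N+1}\qquad\text{for all }N\ge1
$$

wherever the homogeneous field is a strictly stable global minimum of the action with a constant source. The terms $V_0+AV_1$ reproduce (1). If some other configuration has lower action, we prove that (1) has an error that does not vanish as $A\to0$.

Several tools are borrowed. We integrate over the noise and shift it to the saddle point, as in Laplace's method on Wiener space [12]. We separate small fields from large ones, as in constructive field theory [11]. We use the Prékopa–Leindler inequality in the manner of Bobkov and Ledoux [13], and we generate the series by integration by parts, as in [14]. The step that replaces both convexity and a cluster expansion is Lemma 2. It shows that the true action lies above every tangent plane of a convex cutoff action, up to an error located where the field is large.

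Sections III and IV develop the expansion, and Section V gives the theorem. Section VI examines the stability condition. Technical estimates are in the Appendices.

## II. Stochastic partial differential equations

### A. Definitions and hypotheses

Write $x=(\vec x,t)\in\mathbb R^{d+1}$ with $d\ge0$, and $\int_k=\int d^d\vec k\,d\omega/(2\pi)^{d+1}$. A tilde denotes the Fourier transform. We write $\|\cdot\|_q$ for the $L^q$ norm and $\|\cdot\|$ for the $L^2$ norm. For a measure, $\|\cdot\|_1$ is the total variation.

The field has $n$ components and obeys

$$
D\phi=F(\phi)+s*\zeta,\qquad\zeta=\sqrt A\,\xi.\tag{2}
$$

Here $\xi$ is $n$-component spacetime white noise and $s$ is a finite real matrix-valued measure. The noise spectrum is $\tilde g=\tilde s\tilde s^\dagger$. We assume that $g_0=\tilde g(0)$ is invertible. The spectrum may vanish elsewhere.

**Class I.** The operator $D$ is translation invariant and its Green function $G$ is a finite measure. The force $F:\mathbb R^n\to\mathbb R^n$ is smooth, has bounded derivatives of orders one to three, and is analytic near the field values considered. Moreover $\|G\|_1\sup|F'|<1$.

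**Class II.** Here $n=1$, $D=\partial_t-\nu\vec\nabla^2$ with $\nu>0$, and $F$ is a polynomial of degree $r\ge3$ with $F'\le-\gamma<0$. In this class $G$ denotes the Green function of $D+\gamma$.

In both classes we assume

$$
|||G*s|||:=\sum_{z\in\mathbb Z^{d+1}}\|G*s\|_{L^2(z+[0,1]^{d+1})}<\infty.\tag{3}
$$

Square integrability of $G*s$ is what makes the integral in (1) converge without renormalization, and (3) adds summable decay. This norm dominates the $L^1$ norm. It also dominates the $L^2$ norm of the periodization on any torus of integer side. Convolution with a finite measure is bounded in it.

### B. Examples

Linear terms can be moved between $D$ and $F$. A scalar reaction–diffusion equation with $-\mu\le F'\le-\gamma$, and $F$ otherwise as in Class I, joins that class when $\mu\phi$ is added to both sides. Class I also contains non-gradient systems with unequal diffusivities, fractional diffusion with decay, and damped massive wave equations in $d\le3$, whenever the contraction condition holds. The basic example in Class II is $F=-\gamma\phi-\lambda\phi^3$ with $\lambda>0$.

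For the heat operator, (3) allows spacetime white noise when $d\le1$. In any dimension it allows noise that is white in time and smeared in space by a compactly supported $L^2$ function.

## III. Characteristic functional

Constants $B$ and $c>0$ may change from line to line. They are locally uniform in the background field and never depend on the volume or the loop order. Except in Appendix B, where $A$ is fixed, they do not depend on $A$.

### Step 1: Uniqueness

In Class I, equation (2) reads $\phi=G*F(\phi)+w$ with $w=G*s*\zeta$. This is a contraction, both on a torus and among stationary fields with finite moments. Its solution $\Phi(w)$ satisfies

$$
|\Phi(w)-\Phi(w')|\le\Gamma*|w-w'|,\qquad\Gamma=\sum_{j\ge0}\big(\sup|F'|\;|G|\big)^{*j},\tag{4}
$$

and $\Gamma$ is a finite measure. Appendix A constructs the solution in Class II as a limit of Class I solutions.

### Step 2: Infinite volume

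Let $\mathbb T_\ell$ be the spacetime torus of integer side $\ell$ and volume $\Omega$. For a constant source $J$ define

$$
W_\ell(J)=\frac A\Omega\ln\Big\langle\exp\Big(A^{-1}J\cdot\int_{\mathbb T_\ell}\phi\Big)\Big\rangle .
$$

**Lemma 1.** *For every $A>0$ the limit $W=\lim_\ell W_\ell$ exists and is finite. Put*

$$
V(\phi)=\sup_J\,[J\cdot\phi-W(J)].
$$

*The average of the stationary solution on $\mathbb R^{d+1}$ over a cube of volume $\Omega\to\infty$ obeys a large deviation principle with speed $\Omega$ and rate function $V/A$.*

The proof is in Appendix B. The convex function $V\ge0$ is the exact effective potential.

We will use the following consequence of the Boué–Dupuis formula [15]. For functionals of white noise, with $X'$ integrable,

$$
X(\xi+h)\le X'(\xi)+\tfrac12\|h\|^2\ \text{ for all }h\in L^2\quad\Longrightarrow\quad\ln\langle e^X\rangle\le\langle X'\rangle.\tag{5}
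$$

In particular, $\ln\langle e^X\rangle\le\langle X\rangle+\lambda^2/2$ if $X$ has Lipschitz constant $\lambda$ in $L^2$ directions.

### Step 3: Shift to the homogeneous field

The net force on a constant field is $f(\phi)=F(\phi)-\tilde D(0)\phi$. Set $V_0=\frac12f\cdot g_0^{-1}f$. Fix a constant $\bar\phi$ and define

$$
p=-g_0^{-1}f(\bar\phi),\qquad L=D-F'(\bar\phi),\qquad Q=p\cdot F''(\bar\phi),
$$

$$
R(u)=F(\bar\phi+u)-F(\bar\phi)-F'(\bar\phi)u.
$$

The Green function $\mathcal G$ of $L$ is a finite measure, and $K=\mathcal G*s$ has finite norm (3). With $L_0=\tilde L(0)$, choose the source $J=\nabla V_0(\bar\phi)=L_0^Tp$.

The constant noise $\bar h=\tilde s(0)^Tp$ holds the field at $\bar\phi$, and $\frac12|\bar h|^2=V_0(\bar\phi)$. Replace $\zeta$ by $\bar h+\zeta$ and write $\phi=\bar\phi+u$. Then $Lu=R(u)+s*\zeta$, or

$$
u=\psi+\mathcal G*R(u),\qquad\psi=K*\zeta.
$$

Call the solution $u=U(\psi)$. Integrating the equation over the torus gives

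$$
J\cdot\int u=H(\psi)+\int\bar h\cdot\zeta,\qquad H(\psi):=\int p\cdot R(U(\psi))=J\cdot\int[U(\psi)-\psi].
$$

The term linear in $\zeta$ cancels against the Cameron–Martin factor of the shift. We obtain the exact identity

$$
W_\ell(J)=J\cdot\bar\phi-V_0(\bar\phi)+\frac A\Omega\ln\big\langle e^{H(K*\zeta)/A}\big\rangle.\tag{6}
$$

No functional Jacobian appears.

### Step 4: Stability index

By the same calculation,

$$
S(h)=\tfrac12\|h\|^2-H(K*h)
$$

is the excess of the action $\frac12\|\bar h+h\|^2-J\cdot\int\phi$ over its homogeneous value. Define

$$
\sigma(\bar\phi)=\sup_\ell\ \sup_{0\ne h\in L^2(\mathbb T_\ell)}\frac{2H(K*h)}{\|h\|^2}.\tag{7}
$$

Thus $\sigma<1$ means that $S(h)\ge c\|h\|^2$ on every torus. If $\sigma>1$, some periodic configuration has lower action than the homogeneous one.

In Class I we have $\bar\phi+U(\psi)=\Phi(\bar w+\psi-G*F'(\bar\phi)\psi)$, where $\bar w=\bar\phi-\tilde G(0)F(\bar\phi)$. Differentiate the fixed-point equation for $\Phi$ up to three times. Each derivative is bounded pointwise by products of its arguments and convolutions with the finite measures $\Gamma$ and $|G|$. The inequalities of Young and Hölder then give, for every bounded $\psi$,

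$$
|H^{(j)}(\psi)[a_1,\dots,a_j]|\le B\prod_i\|a_i\|_{q_i},\qquad j=2,3,\quad\sum_i\frac1{q_i}=1.\tag{8}
$$

The same bounds hold for $J\cdot\int\Phi$. Now $H(K*h)$ is the second-order Taylor remainder of that functional at $\bar w$, in the direction $G*s*h$. Since $J$ and $\bar w$ depend smoothly on $\bar\phi$, the index $\sigma$ is finite and continuous. Appendix A extends this conclusion to Class II.

### Step 5: Propagator

Assume $\sigma<1$ from here to the end of Section IV. We have $H(0)=0$, $H'(0)=0$ and $H''(0)[v,v]=\int v\cdot Qv$. Small plane waves in (7) give

$$
\tilde K^\dagger Q\tilde K\le\sigma\tag{9}
$$

on a dense set of $k$, and hence for all $k$. Define

$$
\tilde C_0=\tilde K\tilde K^\dagger,\qquad\tilde C=\tilde K(1-\tilde K^\dagger Q\tilde K)^{-1}\tilde K^\dagger.
$$

By Wiener's lemma, the middle factor of $\tilde C$ is the transform of a finite measure. By (3), $C$ is therefore continuous and its suprema over unit cubes are summable. Its periodizations $C_\ell$ are uniformly bounded and converge pointwise to $C$. At $k=0$, (9) gives

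$$
V_0''(\bar\phi)=\tilde C_0(0)^{-1}-Q=\tilde C(0)^{-1}>0.\tag{10}
$$

## IV. Characteristic functional: Loop expansion

### A. A convex cutoff action

Let $\chi(a)=a\,\theta(|a|/\delta)$. Here $\theta$ is smooth with values in $[0,1]$, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. Put

$$
I(\psi)=H(\psi)-\tfrac12\int\psi\cdot Q\psi,\qquad I_\delta=I\circ\chi,\qquad H_\delta=\tfrac12\int\psi\cdot Q\psi+I_\delta .
$$

For small $\delta$, the functional $I_\delta$ involves $F$ only near $\bar\phi$, so (8) applies to it in both classes. Since $I$ vanishes to second order at zero,

$$
|I'(a)v|\le B\|a\|_\infty^2\|v\|_1,\qquad|I''(a)[v,v]|\le B\|a\|_\infty\|v\|^2.
$$

Using $|\chi|\le2\delta$, $|\chi'|\le B$ and $|\chi''|\le B/\delta$, we get

$$
|I_\delta''(\psi)[v,v]|\le B\delta\|v\|^2.\tag{11}
$$

By (9), the action $S_\delta(\zeta)=\frac12\|\zeta\|^2-H_\delta(K*\zeta)$ therefore satisfies $c\le S_\delta''\le B$ when $\delta$ is small.

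**Lemma 2.** *Given $\epsilon>0$, for each sufficiently small $\delta$ there is a constant $B_\delta$ such that, for $\psi=K*\zeta$ and $v=K*h$ with $\zeta,h\in L^2(\mathbb T_\ell)$,*

$$
|H(\psi+v)-H_\delta(\psi)-H_\delta'(\psi)v-H(v)|\le\epsilon\|h\|^2+\mathcal E(\psi),\tag{12}
$$

*where $\mathcal E(\psi)=B_\delta\int|\psi|^q\,1_{|\psi|>\delta}$. Here $q=2$ in Class I and $q=r^2$ in Class II.*

*Proof.* Consider Class I. Write $a=\chi(\psi)$, $b=\psi-a$ and $m=\int|\psi|^21_{|\psi|>\delta}$. Then $\|b\|^2\le m$ and $\|b\|_1\le m/\delta$, and the set $\{|\psi|>\delta\}$ has volume at most $m/\delta^2$. From the definitions,

$$
H_\delta(\psi)=H(a)+O(m),
$$

$$
H_\delta'(\psi)v=H'(a)v+\int b\cdot Qv+I'(a)[(\chi'(\psi)-1)v]=H'(a)v+O(m^{1/2}\|v\|).
$$

Let $y=b+v$. Taylor's formula and (8) with $j=3$ give

$$
H(a+y)-H(a)-H'(a)y=\int_0^1(1-t)H''(a+ty)[y,y]\,dt=H(y)+O(\delta\|y\|^2).
$$

By (8) with $j=2$, we have $H'(a)b=O(m)$ and $H(y)-H(v)=O(m+m^{1/2}\|v\|)$. The left side of (12) is thus at most

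$$
B(\delta\|v\|^2+m^{1/2}\|v\|+m)\le2B(\delta\|v\|^2+m/\delta).
$$

Since $\|v\|\le B\|h\|$, this proves the claim. Appendix A reduces Class II to Class I. ∎

### B. Large fields

Take $\epsilon=(1-\sigma)/4$. Fix $\delta$ small enough for Lemma 2 and for the finitely many smallness conditions below. Restrict $\zeta$ for the moment to a finite symmetric set of Fourier modes containing $k=0$. Let $Z$ and $Z_\delta$ be the integrals of $e^{-S/A}$ and $e^{-S_\delta/A}$, and let $\langle\cdot\rangle_\delta$ denote the average with the second weight.

Equations (7) and (12) give

$$
S(\zeta+h)\ge S_\delta(\zeta)+S_\delta'(\zeta)h+\epsilon\|h\|^2-\mathcal E(\psi).
$$

Choose $t\in(0,1)$ with $tS_\delta''\le2\epsilon$. Then

$$
S_\delta(\zeta+th)\le S_\delta(\zeta)+t\big[S_\delta'(\zeta)h+\epsilon\|h\|^2\big]\le(1-t)S_\delta(\zeta)+tS(\zeta+h)+t\mathcal E(\psi).
$$

The Prékopa–Leindler inequality says that if nonnegative functions satisfy $f_2((1-t)y+ty')\ge f_0(y)^{1-t}f_1(y')^t$ for all $y,y'$, then $\int f_2\ge(\int f_0)^{1-t}(\int f_1)^t$. Applying it, and then Jensen's inequality, we find

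$$
Z_\delta\ge\Big(Z_\delta\big\langle e^{-t\mathcal E/[(1-t)A]}\big\rangle_\delta\Big)^{1-t}Z^t\ge Z_\delta^{1-t}Z^t\,e^{-t\langle\mathcal E\rangle_\delta/A}.
$$

In the other direction, (12) with $h=0$ gives $|H-H_\delta|\le\mathcal E$, and Jensen's inequality gives $Z\ge Z_\delta e^{-\langle\mathcal E\rangle_\delta/A}$. Hence

$$
|A\ln(Z/Z_\delta)|\le\langle\mathcal E\rangle_\delta.\tag{13}
$$

The error is an average in the convex model only.

For a weight $e^{-S_\delta/A}$ with $S_\delta''\ge c$, a Lipschitz function has Gaussian concentration with variance $O(A)$ in every dimension [16]. By (3), $\psi(x)$ is a linear function of $\zeta$ of bounded norm. So $\psi(x)-\bar\psi$ has $L^j$ norm at most $B\sqrt{jA}$, where $\bar\psi=\langle\psi\rangle_\delta$.

The mean $\bar\zeta=\langle\zeta\rangle_\delta$ is constant by translation invariance. The identity $\langle S_\delta'(\zeta)\bar\zeta\rangle_\delta=0$, with (9) and (11), gives

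$$
(1-\sigma)\|\bar\zeta\|^2\le B\delta\,\langle\|\psi\|\rangle_\delta\,\|\bar\psi\|.
$$

Thus $|\bar\psi|\le B\delta(|\bar\psi|+\sqrt A)$. For small $\delta$ we conclude that

$$
\langle|\psi(x)|^j\rangle_\delta^{1/j}\le B\sqrt{jA}\qquad(j\ge1).\tag{14}
$$

Chebyshev's inequality now yields $\langle\mathcal E\rangle_\delta\le\Omega(BNA)^{N+1}$ for $N\ge1$ and $A\le c/N$.

These bounds do not depend on the set of modes, which we now let exhaust all modes. The field $\psi$ converges in every $L^j$ of probability and spacetime, so $H$ and $H_\delta$ converge in probability. The weight $e^{H/A}$ is uniformly integrable by (5), since $H$ is Lipschitz in $\zeta$ and has bounded mean. The weight $e^{H_\delta/A}$ is uniformly integrable by (9), since $I_\delta$ is bounded at fixed $\ell$. Thus (13) and (14) persist.

Performing the Gaussian part of the integral in (6) gives

$$
W_\ell=J\cdot\bar\phi-V_0-\frac A{2\Omega}\sum_k\ln\det(1-Q\tilde C_0)+A\,\mathcal P_\ell(A)+O\big((BNA)^{N+1}\big).\tag{15}
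$$

Here $\mathcal P_\ell=\Omega^{-1}\ln\langle e^{I_\delta/A}\rangle_0$, and $\langle\cdot\rangle_0$ is Gaussian with covariance $AC_\ell$.

### C. Small fields

Regard torus fields as periodic fields on $\mathbb R^{d+1}$, and absorb component indices into $x$. Iterating $u=\psi+\mathcal G*R(u)$ expresses $U$ as a power series. It is majorized by the solution of the scalar equation $y=\rho+\|\mathcal G\|_1\hat R(y)$, where $\hat R$ is a convergent majorant of the Taylor series of $R$. Hence, for small $\|a\|_\infty$,

$$
I(a)=\sum_{j\ge3}\int I_j(a)(x)\,dx,\qquad\frac{\delta I}{\delta a(x)}=\sum_{j\ge2}Y_j(a)(x).
$$

Each term integrates a product $a(x+y_1)\cdots a(x+y_j)$ against a measure that is independent of $\ell$ and has total variation at most $B_1^j$. We require $4B_1\delta\le1$.

The gradient of $I_\delta$ is $Y=\chi'(\psi)^T\sum_jY_j(\chi(\psi))$. In the $L^\alpha$ norms of $\langle\cdot\rangle_\delta$,

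$$
\Big\|Y-\sum_{j\le i}Y_j(\psi)\Big\|_{L^\alpha}\le B\Big(\frac{\|\psi(0)\|_{L^{\alpha(i+1)}}}{\delta}\Big)^{i+1}.\tag{16}
$$

To see this, in a term with $j>i$ bound $i+1$ factors by $|\psi|$ and the others by $2\delta$. In a term with $j\le i$, removing $\chi$ or $\chi'$ matters only if $|\psi|>\delta$ at one of at most $j+1$ points. At such a point we may insert the factor $(|\psi|/\delta)^{i+1-j}\ge1$. Hölder's inequality and summation over $j$ give (16). The same argument applies to $\sum_jI_j(\chi(\psi))$.

Let $\mathcal M_m=\langle\psi(x_1)\cdots\psi(x_m)\rangle_\delta$ and $P=2N+1$. Gaussian integration by parts, followed by (14) and (16), gives for $1\le m\le P$

$$
\begin{aligned}
\mathcal M_m={}&A\sum_{l=2}^mC_\ell(x_1-x_l)\,\mathcal M_{m-2}\\
&+\sum_{j=2}^{P-m+1}\big\langle(C*Y_j(\psi))(x_1)\,\psi(x_2)\cdots\psi(x_m)\big\rangle_\delta+O\big((BNA)^{N+1}\big).
\end{aligned}\tag{17}
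$$

In $\mathcal M_{m-2}$ the points $x_1$ and $x_l$ are omitted, and $\mathcal M_0=1$. The $j$th term of the second sum is linear in $\mathcal M_{m+j-1}$. Without its error term, (17) is therefore a closed linear system.

Use the norm $\max_m\rho^{-m}\sup|\mathcal M_m|$, with $\rho$ fixed so small that $\|C\|_1\sum_{j\ge2}B_1^j\rho^{j-1}\le\frac14$. The first sum in (17) has operator norm at most $P|A|\,\|C_\ell\|_\infty\rho^{-2}$, which is at most $\frac14$ for complex $|A|\le c/N$. The closed system is then a contraction with constant $\frac12$. Its solution is holomorphic in this disc and has norm at most $1$. For real $A>0$ it differs from the true moments by $O((BNA)^{N+1})$ in this norm, after a factor $2\rho^{-P}$ is absorbed in $B$.

The Taylor coefficients of this solution through $A^N$ do not depend on $P$. Indeed, the untruncated system has a formal solution $\sum_iA^i\mathcal M_{m,i}$ with $\mathcal M_{m,i}=0$ for $m>2i$. It is found by a finite recursion, because the first sum lowers $i$ at fixed $2i-m$ and the second lowers $2i-m$. The moments with $m>P$ that we dropped begin at order $A^{N+1}$.

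This recursion is Wick's expansion with propagator $C_\ell$ and vertices $I_j$. It uses only multiplication by $C_\ell$ and integration against fixed finite measures. By dominated convergence, its coefficients converge as $\ell\to\infty$.

To differentiate $\mathcal P_\ell$, write $\psi=\sqrt A\,\psi_1$. Using (16) again,

$$
A^2\mathcal P_\ell'(A)=\frac1\Omega\Big\langle\tfrac12\int\psi\cdot Y-I_\delta\Big\rangle_\delta=\sum_{j=3}^P\Big(\frac j2-1\Big)\langle I_j(\psi)(0)\rangle_\delta+O\big((BNA)^{N+1}\big).
$$

For small $\rho$, the last sum is a linear functional of the moments whose norm is bounded independently of $P$. Cauchy's estimates on the disc $|A|\le c/N$ give

$$
A^2\mathcal P_\ell'(A)=\sum_{j=2}^No_j^\ell A^j+O\big((BNA)^{N+1}\big),\qquad|o_j^\ell|\le(Bj)^j.\tag{18}
$$

Also $\mathcal P_\ell(0+)=0$ by dominated convergence, since $I_\delta/A$ tends to zero and is bounded by $B\delta\|\psi_1\|^2$. We may thus divide (18) by $A^2$ and integrate from zero.

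Finally, the Riemann sum in (15) converges to its integral. The summand is continuous and bounded by $B\operatorname{tr}\tilde C_0$. The tails are uniformly small because (3) gives $\Omega^{-1}\sum_k\operatorname{tr}\tilde C_0\to\int_k\operatorname{tr}\tilde C_0$. Letting $\ell\to\infty$, we have proved that for $A\le c/N$

$$
\Big|W(J)-\sum_{j=0}^NA^jW_j(J)\Big|\le(BNA)^{N+1},\tag{19}
$$

where

$$
W_0=J\cdot\bar\phi-V_0,\qquad W_1=-\tfrac12\int_k\ln\det(1-Q\tilde C_0),\qquad W_j=\lim_{\ell\to\infty}\frac{o_j^\ell}{j-1}\quad(j\ge2).
$$

## V. Effective potential: All loops

We can now state the main result.

**Theorem.** *Let (2) belong to Class I or Class II, and let $V$ be the exact effective potential of Lemma 1.*

*(a) Suppose $\sigma(\bar\phi)<1$. There are constants $B,A_0>0$ and analytic functions $V_j$ near $\bar\phi$, with $|V_j|\le(Bj)^j$ for $j\ge1$, such that*

$$
\Big|V(\phi)-\sum_{j=0}^NA^jV_j(\phi)\Big|\le(BNA)^{N+1}\tag{20}
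$$

*for all $N\ge1$, all $A\le A_0$ and all $\phi$ near $\bar\phi$. The first coefficients are*

$$
V_0=\tfrac12f\cdot g_0^{-1}f,\qquad V_1=\tfrac12\int_k\ln\det\big(1-Q\,\tilde L^{-1}\tilde g\,\tilde L^{\dagger-1}\big),
$$

$$
V_2=-W_2+\tfrac12\nabla V_1\cdot(V_0'')^{-1}\nabla V_1.
$$

*(b) Suppose $\sigma(\bar\phi)>1$. Then $\limsup_{A\to0}V(\bar\phi)<V_0(\bar\phi)$.*

*Proof.* We begin with a bound that holds for any $\sigma$. Take a deterministic periodic noise $h_1$, with action $a_1=\frac12\|h_1\|^2$ per unit volume, whose solution has average $\phi_1$. Adding the noise $\zeta$ changes the solution by $O(\sqrt A)$ in mean, uniformly in the volume. This follows from (4) or from Appendix A. The Cameron–Martin formula and Jensen's inequality, on tori whose sides are multiples of the period, give

$$
W(J')\ge J'\cdot\phi_1-a_1-B\sqrt A\,|J'|\qquad\text{for all }J'.\tag{21}
$$

Constant configurations give (21) with any $\phi_1$ and $a_1=V_0(\phi_1)$. Taking $\phi_1=\bar\phi+J'/|J'|$ shows that, for small $A$, $V$ is locally bounded and the supremum defining it can be restricted to $|J'|\le B$.

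For (b), there is a periodic configuration with

$$
\Delta:=a_1-V_0(\bar\phi)-J\cdot(\phi_1-\bar\phi)<0.
$$

Average (21) for this configuration and for the constant $\bar\phi-t(\phi_1-\bar\phi)$, with weights $t/(1+t)$ and $1/(1+t)$. The result is

$$
V(\bar\phi)\le\frac{V_0(\bar\phi-t(\phi_1-\bar\phi))+ta_1}{1+t}+B\sqrt A=V_0(\bar\phi)+t\Delta+O(t^2)+B\sqrt A.
$$

A small fixed $t>0$ proves (b).

For (a), continuity of $\sigma$ and (10) show that (19) holds uniformly on a ball of sources about $J$. The kernels $\mathcal G$, $C$ and $I_j$ extend holomorphically to complex $\bar\phi$ near the real point, with bounded norms. (For this extension, read the adjoint as the reflected transpose.) The estimate of the coefficients in (18) used only those norms. So each $W_j$ with $j\ge1$ is holomorphic on a fixed complex ball and bounded there by $(Bj)^j$.

Put $W^{[N]}=\sum_{j\le N}A^jW_j$. For complex $|A|\le c/N$ we have $|W^{[N]}-W_0|\le2Bc$ on that ball, and $W_0''>0$ at real points. If $c$ is small and $\phi$ is near $\bar\phi$, the function $J'\cdot\phi-W^{[N]}(J')$ therefore has a unique critical point near $J$. Its critical value $V^{[N]}$ is bounded and holomorphic in $A$ and $\phi$. The Taylor coefficients of $V^{[N]}$ through $A^N$ do not depend on $N$, and we call them $V_j$. Cauchy's estimates bound them, and the remainder, as claimed. Expanding the critical value to second order gives the stated formulas.

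For real $A$, the critical point is a maximum that exceeds the values on the boundary of a smaller real ball by a fixed amount. The function $J'\cdot\phi-W(J')$ is concave and obeys (19), so its global supremum is attained in that ball. Hence $|V-V^{[N]}|\le(BNA)^{N+1}$.

This proves (20) for $A\le c/N$. For $c/N<A\le A_0$ it follows by enlarging $B$, since $V$ is locally bounded and $|V_j|\le(Bj)^j$. ∎

Taking $N=\lfloor1/(eBA)\rfloor$ in (20) leaves an error at most $e^{-1/(eBA)}$.

For one field with $\tilde D(0)=0$ and $g_0=1$, we have $Q=-FF''$, and $V_0+AV_1$ is the expression in (1).

For one field the next term is also explicit. Write $F_j=F^{(j)}(\bar\phi)$, and define

$$
\tilde C=\frac{\tilde g}{|\tilde L|^2-Q\tilde g},\qquad\tilde\Theta=\frac Q{|\tilde L|^2-Q\tilde g},\qquad\mathcal Z=\mathcal G*C,\qquad\mathcal Z^-(x)=\mathcal Z(-x).
$$

Appendix C shows that

$$
\begin{aligned}
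V_2={}&\frac18\Big(\frac{F_2^2}{g_0}-pF_4\Big)C(0)^2-\frac12QF_3\,C(0)\mathcal Z(0)\\
&-\int dx\,\Big[\frac{p^2F_3^2}{12}C^3+\frac{QF_3}2C^2(\mathcal G+Q\mathcal Z)+\frac{F_2^2}4C^2\Theta+\frac{QF_2^2}2C\,(2\mathcal G+Q\mathcal Z)\mathcal Z^-\Big].
\end{aligned}\tag{22}
$$

All the integrals converge absolutely.

## VI. Interpretation

### A. Reaction–diffusion equations

For a scalar reaction–diffusion equation, the condition on $\sigma$ can often be read from the graph of $F^2$.

**Corollary.** *Let $D=\partial_t-\nu\vec\nabla^2$ and $F'\le-\gamma$, in either class, and suppose $\tilde g(k)\le g_0=1$. If $V_0''(\bar\phi)>0$ and $V_0=\frac12F^2$ lies strictly above its tangent at $\bar\phi$ at all other points, then (20) holds. If $V_0$ passes below that tangent, conclusion (b) holds.*

*Proof.* For smooth $h$, the bound on $\tilde g$ and an integration by parts give

$$
\|\bar h+h\|^2\ge\|D\phi-F(\phi)\|^2=\|D\phi\|^2+\|F(\phi)\|^2-2\nu\int F'(\phi)|\vec\nabla\phi|^2\ge\|F(\phi)\|^2.
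$$

Therefore

$$
S(h)\ge\int\big[V_0(\bar\phi+u)-V_0(\bar\phi)-Ju\big].
$$

Under the first hypothesis, the integrand is at least $cu^2$ near zero and positive elsewhere. At infinity it grows like $u^2$ in Class I and like $u^{2r}$ in Class II. It thus dominates $c|pR(u)|$, so $S\ge c|H|$. By density this holds for all $h$, and $\sigma\le1/(1+c)<1$. Under the second hypothesis, some constant $h$ has $S(h)<0$. ∎

The condition on $\tilde g$ holds for white noise and whenever the noise correlation is nonnegative. For $F=-\gamma\phi-\lambda\phi^3$, the function $V_0$ has positive second derivative everywhere. With such noise, the expansion therefore holds to all loops at **every** field value and for every $\lambda>0$.

### B. A noise for which the one-loop formula fails

Keep this cubic force. For any spectrum, $V_0$ is strictly convex and $Q\le0$. The logarithm in (1) is then real at all field values, and the formula gives no sign of an instability. Nevertheless, *for each $\bar\phi\ne0$ there is a smooth noise with $\sigma(\bar\phi)>1$.*

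By symmetry take $\bar\phi>0$. Then $p>0$ and $R(u)=-\lambda u^2(3\bar\phi+u)$. Let $u=-4\bar\phi$ on a fraction $\epsilon$ of the torus. On the rest let $u$ be the constant for which $\int F(\bar\phi+u)=\Omega F(\bar\phi)$. This constant is $O(\epsilon)$, so for small $\epsilon$

$$
\Omega^{-1}\int R(u)=\epsilon R(-4\bar\phi)+O(\epsilon^2)>0.
$$

Approximate $u$ by a trigonometric polynomial and readjust its constant term, preserving both properties. Then $Lu-R(u)$ is a trigonometric polynomial with zero mean.

Choose a Schwartz function $s$ with $\tilde s(0)=1$ and with $|\tilde s|$ very large at the finitely many wave vectors of this polynomial. We can then write $Lu-R(u)=s*h$ with $\|h\|$ as small as we wish, while $H=p\int R(u)>0$ stays fixed. Hence $\sigma>1$, and (1) fails at order $A^0$.

Here a pattern of finite amplitude beats a locally stable homogeneous field. Transitions to inhomogeneous optimal histories are familiar for current fluctuations in diffusive systems [17].

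## VII. Discussion

For the equations considered, formula (1) is the beginning of an asymptotic series for an exact large-deviation rate function. The series has factorial error bounds and determines that function up to an exponentially small error. The index $\sigma$ decides where this is true, apart from the borderline $\sigma=1$.

The hypotheses are narrower than the formal scope of [1]. They exclude bistable forces, derivative nonlinearities such as that of the Kardar–Parisi–Zhang equation, and noise rough enough to require renormalization. We have also not shown that the series is Borel summable.

## Appendix A: Polynomial forces

Kato's inequality gives the following comparison principle, for periodic or tempered fields:

$$
Dz+a(x)z=y,\quad a\ge\gamma\quad\Longrightarrow\quad|z|\le G*|y|.\tag{A1}
$$

For $M\ge1$, define $F_M(0)=F(0)$ and $F_M'=-\gamma+\theta(|\phi|/M)(F'+\gamma)$. Then $F'\le F_M'\le-\gamma$ and $|F-F_M|\le B|\phi|^r1_{|\phi|>M}$. The equation with force $F_M$ is in Class I by Section II B. Call its solution $\phi_M$.

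Let $w=G*s*\zeta$. Applying (A1) to $\phi_M-w$, and to $\phi_M-\phi_{M'}$ with $M'>M$, gives

$$
|\phi_M|\le|w|+B\,G*(1+|w|^r),\qquad|\phi_M-\phi_{M'}|\le B\,G*(|\phi_M|^r1_{|\phi_M|>M}).
$$

So $\phi_M$ converges in every moment to a solution $\phi$, which is unique by (A1). The moments are bounded uniformly in the volume. If $\phi_1$ solves the equation with a deterministic periodic noise, it is bounded, and adding $\zeta$ to that noise changes it by at most

$$
|w|+G*|F(\phi_1+w)-F(\phi_1)+\gamma w|.
$$

This is $O(\sqrt A)$ in mean, as used in (21).

Now let $z=\phi[\zeta+h]-\phi[\zeta]$. By (A1), $|z|\le G*|s*h|$, and the same bound holds for each $F_M$. Multiply the equation for $z$ by $z$ and integrate. Since $z[F(a)-F(a+z)]\ge c|z|^{r+1}$, we get $\int|z|^{r+1}\le B\|h\|^2$. We also have the pointwise bound

$$
|a+z|^r1_{|a+z|>M}\le2^r|a|^r1_{|a|>M/2}+2^{r+1}|z|^{r+1}/M.
$$

By (A1), $|\phi-\phi_M|\le G*|F(\phi)-F_M(\phi)|$. For $\Lambda$ a cube or a whole torus, it follows that

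$$
\int_\Lambda|\phi-\phi_M|[\zeta+h]\le B\int_\Lambda G*\big(|\phi[\zeta]|^r1_{|\phi[\zeta]|>M/2}\big)+\frac BM\|h\|^2,\tag{A2}
$$

with $B$ independent of $M$.

For $M>|\bar\phi|+1$, the forces $F$ and $F_M$ have the same $p$, $J$ and $K$, and the same $H_\delta$ when $\delta$ is small. Let $H^M$ be the functional $H$ for $F_M$. Applying (A1) to $U(\psi)-\psi$ gives $|U(\psi)|\le|\psi|+G*|R(\psi)|$. Hence

$$
|\bar\phi+U(\psi)|\le B_2+B\,(y+G*y),\qquad y=|\psi|^r1_{|\psi|>1}.
$$

If $M\ge4B_2$, the second term exceeds $B_2$ wherever the left side exceeds $M/2$. Then (A2) and Young's inequality give

$$
|H-H^M|(\psi+K*h)\le\frac BM\|h\|^2+B\int|\psi|^{r^2}1_{|\psi|>1}.\tag{A3}
$$

At $\psi=0$, this shows that the indices for $F_M$ converge locally uniformly to $\sigma$, so $\sigma$ is finite and continuous.

To prove Lemma 2 in Class II, choose $M$ with $2B/M\le\epsilon/2$. Use (A3) to replace $H$ by $H^M$ in both $H(\psi+v)$ and $H(v)$. Then apply the Class I result with $\epsilon/2$.

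## Appendix B: The infinite-volume limit

Fix $A$. Let $X$ be the integral of $\phi$ over the cube $[0,T]^{d+1}$, of volume $\Omega$. A star denotes the Legendre transform.

### 1. An approximation principle

Suppose that variables $X^{(j)}$ have limits $\Psi_j(J)=\lim_T\Omega^{-1}\ln\langle e^{J\cdot X^{(j)}}\rangle$ that are locally bounded uniformly in $j$. Suppose that $X^{(j)}/\Omega$ obeys a large deviation principle with rate $\Psi_j^*$, and that for every $\lambda>0$

$$
\lim_{j\to\infty}\limsup_{T\to\infty}\Omega^{-1}\ln\big\langle e^{\lambda|X-X^{(j)}|}\big\rangle=0.\tag{B1}
$$

We claim that $X$ has the limit $\Psi=\lim_j\Psi_j$, and that $X/\Omega$ obeys the principle with rate $\Psi^*$.

For $\alpha>1$, Hölder's inequality places the upper and lower limits for $X$ between $\alpha\Psi_j(J/\alpha)-o_j(1)$ and $\Psi_j(\alpha J)/\alpha+o_j(1)$. The convex functions $\Psi_j$ are locally equi-Lipschitz. Letting $j\to\infty$ and then $\alpha\to1$ proves convergence.

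The large deviation upper bound now follows from the Gärtner–Ellis theorem [18]. For the lower bound, Wijsman's theorem on the convergence of convex conjugates [19] provides, for each $y$, points $y_j\to y$ with $\Psi_j^*(y_j)\to\Psi^*(y)$. For large $j$,

$$
\mathrm{Prob}(|X/\Omega-y|<3\epsilon)\ge\mathrm{Prob}(|X^{(j)}/\Omega-y_j|<\epsilon)-\mathrm{Prob}(|X-X^{(j)}|>\epsilon\Omega).
$$

By (B1), the last probability decays at an arbitrarily large exponential rate when $j$ is large. This proves the claim.

In both applications below, local boundedness follows from (5). The integral of the field has mean $O(\Omega)$ and Lipschitz constant $O(\sqrt\Omega)$, uniformly in $\ell$ and $M$.

### 2. Class I

Fill the cube with disjoint blocks $\Lambda$ of side $\ell$. Let $\xi^\Lambda$ be the periodic extension of the noise in $\Lambda$, and let $\phi^\Lambda$ be the corresponding solution. The sum $X^{(\ell)}=\sum_\Lambda\int_\Lambda\phi^\Lambda$ has independent, identically distributed terms. Cramér's theorem [18] applies to it, with $\Psi_\ell(J)=W_\ell(AJ)/A$.

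The unfilled part of the cube has volume $O(\ell T^d)$ and is negligible by (5). By (4), the rest of $|X-X^{(\ell)}|$ is at most $\sqrt A\,\Xi(\xi)$, where

$$
\Xi(\xi)=\sum_\Lambda\int_\Lambda\Gamma*|G*s*(\xi-\xi^\Lambda)|.
$$

By (3), the variance of $G*s*(\xi-\xi^\Lambda)$ is uniformly bounded. It tends to zero at points of $\Lambda$ far from the boundary, uniformly in $\ell$. Hence $\langle\Xi\rangle=o_\ell(1)\Omega$.

The functional $\Xi$ is a seminorm. Put $\kappa=\Gamma*|G*s|\in L^1$ and use $|h-h^\Lambda|\le1_{\Lambda^c}(|h|+|h^\Lambda|)$. This gives $\Xi(h)\le\int\varpi|h|$ for a weight $\varpi$ satisfying

$$
0\le\varpi\le2\|\kappa\|_1,\qquad\int\varpi=2\sum_\Lambda\int_\Lambda dx\int_{\Lambda^c}dy\,\kappa(x-y)=o_\ell(1)\Omega.
$$

The squared Lipschitz constant of $\Xi$ is thus $o_\ell(1)\Omega$, and (5) gives (B1).

### 3. Class II

Approximate by the solutions $\phi_M$. For large $M$, (A2) and (5) bound the normalized logarithm in (B1) by $\lambda B\langle|\phi|^r1_{|\phi|>M/2}\rangle$, which tends to zero. The same bound holds uniformly on tori. The Hölder argument therefore also shows that $W_\ell$ for $F_M$ converges to $W_\ell$ for $F$, uniformly in $\ell$. This completes the proof of Lemma 1.

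## Appendix C: The two-loop term

Let $n=1$, and let $\hat\psi$ be the convolution of $\psi$ with $\mathcal G(-x)$. Iterating the equation for $U$ gives, up to terms with zero integral,

$$
I_3=\frac{QF_2}2\hat\psi\psi^2+\frac{pF_3}6\psi^3,
$$

$$
I_4=\frac{QF_2^2}8(\mathcal G*\psi^2)^2+\frac{QF_2^2}2\hat\psi\psi\,(\mathcal G*\psi^2)+\frac{QF_3}6\hat\psi\psi^3+\frac{QF_3}4\psi^2(\mathcal G*\psi^2)+\frac{pF_4}{24}\psi^4.
$$

The recursion (17) gives $W_2=\langle I_4(0)\rangle+\frac12\int\langle I_3(x)I_3(0)\rangle\,dx$, where the averages are Gaussian with covariance $C$. In particular $\langle\psi(x)\hat\psi(0)\rangle=\mathcal Z(x)$.

Let $\mathcal T$ denote the integral in (22), and set

$$
\alpha=\tfrac12F_2C(0),\qquad\beta=QF_2\mathcal Z(0)+\tfrac12pF_3C(0).
$$

Wick's theorem, with $\tilde\Theta=Q(1+Q\tilde C)/|\tilde L|^2$, gives

$$
W_2=\frac{pF_4}8C(0)^2+\frac{QF_3}2C(0)\mathcal Z(0)+\mathcal T+\mathcal R,
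$$

where the reducible contractions sum to

$$
\mathcal R=\frac{\tilde C(0)}2\Big(\beta+\frac{Q\alpha}{L_0}\Big)^2+\frac{Q\alpha^2}{2L_0^2}+\frac{\alpha\beta}{L_0}=\frac{g_0\beta^2+2L_0\alpha\beta+Q\alpha^2}{2(L_0^2-Qg_0)}.
$$

Differentiating $V_1$, with $dp/d\bar\phi=L_0/g_0$ and $d\tilde L/d\bar\phi=-F_2$, gives $V_1'=-(\beta+\alpha L_0/g_0)$. By (10),

$$
\frac{V_1'^2}{2V_0''}-\mathcal R=\frac{\alpha^2}{2g_0}.
$$

Substituting into the formula for $V_2$ in the Theorem proves (22).

As a check, take $d=0$ and white noise. Then (22) reduces to

$$
V_2=\frac{V_0''''}{32V_0''}-\frac{(V_0''')^2}{144(V_0'')^2}+\frac{F'''}{8\sqrt{V_0''}}.
$$

This agrees with the standard loop expansion [20] for the equivalent Schrödinger operator $-\frac12A^2\partial_\phi^2+\frac12F^2+\frac12AF'$.
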